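\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title[Morse index of harmonic maps from surfaces]{Bound on the Morse index of harmonic maps from surfaces}
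\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ejiri and Micallef proved that the Morse index of a conformal harmonic map from a closed surface is at most a constant times its energy. We prove a linear bound without assuming conformality, and we find its sharp dependence on the genus and the conformal structure of the surface. For maps into spheres of dimension at least three the bound is two-sided.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study how many unstable directions a harmonic map from a surface can have, given its energy. Let $N$ be a closed Riemannian manifold, $\beta$ a smooth two-form on $N$, and $\Sigma$ a closed, connected Riemann surface of genus $g$. For $u:\Sigma\to N$ we put
$$
E(u):=\int_\Sigma |du|^2
\qquad\text{and}\qquad
F(u):=\frac12\, E(u)+\int_\Sigma u^*\beta \,.
$$
Both functionals are conformally invariant. Critical points of $F$ are always assumed to be smooth. For $\beta=0$ they are the harmonic maps, and for general $\beta$ they solve equations of prescribed mean curvature type \cite{Gr}. We write $\ind(u)$ and $\nul(u)$ for the index and the nullity of the second variation of $F$ at $u$.

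Two more quantities enter our bounds. We give $\Sigma$ a conformal metric of constant curvature $1$, $0$ or $-1$, scaled in the flat case so that the injectivity radius is $1$, and set
$$
\rho(x):=\min\{1,\inj(x)\} \,,
\qquad
m(\Sigma):=\int_\Sigma \rho^{-2}\,dA \,.
$$
If $g\geq 2$, then $m(\Sigma)$ is comparable to $g+\sum_i \ell_i^{-1}$, where the $\ell_i$ are the lengths of the simple closed geodesics with $\ell_i\leq 2\arsinh 1$. Each of these geodesics has a \emph{collar}, which is conformally a cylinder $(-T_i,T_i)\times\Sph^1$ with $\Sph^1=\R/2\pi\Z$; see Appendix \ref{sec:charts}. A torus has one collar, obtained by cutting it along a shortest closed geodesic, and the sphere has none. For a critical point $u$ the number
\begin{equation}
\label{eq:alpha}
\alpha_i:=\frac1{2\pi}\int_{\Sph^1}\left(|\partial_t u|^2-|\partial_\theta u|^2\right)d\theta
\end{equation}
does not depend on $t\in(-T_i,T_i)$. With $\alpha_+:=\max\{\alpha,0\}$ we define
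$$
L(u):=\sum_i 2T_i\sqrt{(\alpha_i)_+} \,.
$$
This quantity measures the length of the arcs along which $u$ stretches the collars; compare \cite{Zh}.

We shall prove the following.

\begin{theorem}\label{main}
There is a constant $C$, depending only on $N$ and $\beta$, such that for any closed Riemann surface $\Sigma$ and any critical point $u:\Sigma\to N$ of $F$,
\begin{align}
\label{eq:main1}
\ind(u)+\nul(u) &\leq C\left(1+E(u)+\sqrt{m(\Sigma)\,E(u)}\right), \\
\label{eq:main2}
\ind(u)+\nul(u) &\leq C\left(1+g+E(u)+L(u)\right).
\end{align}
\end{theorem}

In particular, on a fixed surface the index grows at most linearly with the energy, however strongly the map concentrates. The constant $C$ is the same for all surfaces. Example \ref{example} shows that the square root in \eqref{eq:main1} has the right order and that $g$ cannot be omitted from \eqref{eq:main2}. For spherical targets the second bound can be reversed for every map.

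\begin{theorem}\label{spheres}
For $n\geq 3$ there are $c_n,C_n>0$ such that for any closed Riemann surface $\Sigma$ and any harmonic map $u:\Sigma\to\Sph^n$,
$$
c_n\left(E(u)+L(u)\right)-g\leq\ind(u)\leq C_n\left(1+g+E(u)+L(u)\right).
$$
\end{theorem}

The upper bounds come from an estimate for Schr\"odinger operators. Let $X$ be a Riemann surface and $\kappa>0$, and let $u:X\to\R^K$ be a smooth map which satisfies, in every conformal coordinate,
\begin{equation}
\label{eq:system}
|\Delta u|\leq\kappa\,|\nabla u|^2
\qquad\text{and}\qquad
\Delta u\cdot\partial_1u=\Delta u\cdot\partial_2u=0 \,.
\end{equation}
Let $\cN_u(\Lambda)$ be the supremum of the dimensions of spaces of real, compactly supported $H^1$ functions $\phi$ on which
$$
\int_X|d\phi|^2\leq\Lambda\int_X|du|^2\phi^2 \,.
$$
On a closed surface this is the number of non-positive eigenvalues of $-\Delta-\Lambda|du|^2$.

\begin{theorem}\label{schroedinger}
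There is an absolute constant $C$ with the following property. Let $u$ satisfy \eqref{eq:system} and let $\Lambda\geq\kappa^2$. If $X=\Sigma$ is closed, then
\begin{align}
\label{eq:s1}
\cN_u(\Lambda) &\leq 1+C\left(\Lambda E(u)+\sqrt{m(\Sigma)\,\Lambda E(u)}\right), \\
\label{eq:s2}
\cN_u(\Lambda) &\leq C\left(1+g+\Lambda E(u)+\sqrt\Lambda\, L(u)\right).
\end{align}
If $X$ is the open unit disc, then
\begin{equation}
\label{eq:s3}
\cN_u(\Lambda)\leq C\Lambda E(u) \,.
\end{equation}
\end{theorem}

We record two further consequences. The first concerns the Dirichlet problem and makes no assumption on the boundary or the boundary values.

\begin{corollary}\label{dirichlet}
Let $\Omega\subsetneq\C$ be a simply connected domain and let $u:\Omega\to N$ be critical for $F$ under compactly supported variations. Then any space of such variations on which the second variation is non-positive has dimension at most $CE(u)$, where $C$ depends only on $N$ and $\beta$.
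\end{corollary}

The second concerns the Laplace eigenvalues $0=\lambda_0<\lambda_1\leq\ldots$ of a conformal metric $h$ on $\Sigma$. Its hypothesis holds whenever $h$ is a critical point of $\lambda_k\cdot\Area$ in its conformal class \cite{ElIl}.

\begin{corollary}\label{extremal}
Let $k\geq1$, and assume that there are finitely many eigenfunctions with eigenvalue $\lambda_k(h)$ whose squares add up to $1$. Then, with an absolute constant $c>0$,
$$
\lambda_j(h)\Area(h)\geq c\,\min\left\{j,\ j^2/m(\Sigma)\right\}
\qquad\text{for all}\ j\geq k \,.
$$
\end{corollary}

In a fixed conformal class this matches, in order of magnitude, Korevaar's upper bound $\lambda_j\Area\leq C(1+g)j$, which holds for all metrics \cite{Ko}.

Our method is that of Rozenblum \cite{Ro} and Solomyak \cite{So1}, in the form in which Frank and Laptev \cite{FrLa} used it to obtain a constant independent of the domain. One selects sets on which the potential has a prescribed small size, shows that each set supports a bounded number of eigenvalues with a constant that does not depend on its shape, and counts the sets by superadditivity.

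In \cite{So1,FrLa} the size is an $L\log L$ norm. That norm of $|du|^2$ is not controlled by the energy, as the conformal dilations of $\Sph^2$ show, so we have to measure size by the energy itself. The equation then gives an estimate only in the interior of a disc of small energy, and around a point of concentration arbitrarily many such discs are needed. We therefore cover by annuli as well as discs. The shape that must not affect the constant is now the modulus of the annulus. We obtain this uniformity from the second condition in \eqref{eq:system}.

\medskip

Let us compare these results with earlier work. In dimensions $d\geq3$ the Cwikel--Lieb--Rozenblum inequality bounds the number of negative eigenvalues of $-\Delta-V$ by $\int V_+^{d/2}$. It fails for $d=2$, even with an additive constant and on a bounded domain; see \cite{BiLa} and the discussion in \cite{FrLa}. Theorem \ref{schroedinger} says that it survives for energy densities of solutions of \eqref{eq:system}.

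Urakawa \cite{Ur} bounded the index of a general harmonic map in terms of the supremum of its energy density. Bounds that are linear in the energy are known for conformal maps. Tysk \cite{Ty} treated Gauss maps of minimal surfaces. Ejiri and Micallef \cite{EjMi}, building on \cite{ChTy}, treated all conformal harmonic maps, and Seemungal and Sharp \cite{SeSh} treated surfaces of constant mean curvature. These proofs use heat kernel estimates in the metric induced by the map. For conformal harmonic maps the bound in \cite{EjMi} on the index of the energy contains no genus term, and we do not improve on it there. Harmonic spheres are automatically conformal, but for $g\geq1$ conformality is a strong additional condition. Without it, Example \ref{example} shows that no bound by the energy alone holds uniformly in $\Sigma$.

For general critical points, upper semi-continuity of $\ind+\nul$ under bubbling was studied by Yin \cite{Yi}, by Da Lio, Gianocca and Rivi\`ere \cite{DGR} and by Hirsch and Lamm \cite{HiLa}. Recently Da Lio, Rivi\`ere and Schlagenhauf \cite{DRS} identified the contribution of the geodesic arcs that arise from degenerating collars. These results concern sequences of bounded energy and give no rate of growth. We know of no earlier bound with an explicit rate in $E(u)$ that applies to all harmonic maps from a given surface of positive genus.

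Linear lower bounds for the index of harmonic two-spheres in $\Sph^n$ are due to Karpukhin \cite{Ka}. The lower bound in Theorem \ref{spheres} follows quickly from known results \cite{Ha,Le}. What is new there is that it is matched from above.

\medskip

Section \ref{sec:strategy} states a local inequality and a covering result and derives all the statements above from them. They are proved in Sections \ref{sec:local} and \ref{sec:covering}. Appendix \ref{sec:charts} contains the facts on constant curvature surfaces that we use, and Appendix \ref{sec:trees} a lemma on trees.


\section{Strategy of the proof}\label{sec:strategy}

We write $\mu$ for the conformally invariant measure $|\nabla u|^2\,dx$. We denote by $B(y,r)$ an open Euclidean disc and put $B_r:=B(0,r)$. To \emph{impose $k$ conditions} on $\phi$ means to restrict it to the common kernel of $k$ linear functionals. Unless stated otherwise, $C$ and $c$ are positive absolute constants. In particular, they do not depend on $K$.

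The analytic input concerns discs and cylinders of small energy.

\begin{proposition}\label{local}
Let $u$ satisfy \eqref{eq:system} with $\kappa=1$.
\begin{enumerate}
\item[(a)] If $u$ is defined on $B(y,r)$ and $\mu(B(y,r))\leq 1/300$, then
$$
|\nabla u(x)|^2\leq\frac{16\,\mu(B(y,r))}{(r-|x-y|)^2}
\qquad\text{for all}\ x\in B(y,r) \,.
$$
\item[(b)] If $u$ is defined on $\Gamma=[a,b]\times\Sph^1$, then the number $\alpha$ given by \eqref{eq:alpha} does not depend on $t$. If, moreover, $|\nabla u|^2\leq\delta$ on $\Gamma$ with $0<\delta\leq(4\pi)^{-2}$, then after imposing at most $2+(b-a)\sqrt{\alpha_+/\delta}$ conditions on $\phi\in H^1(\Gamma)$ one has
$$
\int_\Gamma\phi^2\,d\mu\leq 80\,\delta\int_\Gamma|\nabla\phi|^2\,dt\,d\theta \,.
$$
\end{enumerate}
\end{proposition}

What matters in (b) is that for $\alpha=0$ two conditions suffice, whatever the length of the cylinder. The pointwise bound on $|\nabla u|^2$ alone would require a number of conditions proportional to $b-a$.

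The geometric input is a statement about measures. The \emph{multiplicity} of a family of sets is the largest number of its members that have a point in common.

\begin{proposition}\label{covering}
Let $\mu$ be a finite, absolutely continuous measure on $\R^2$ which vanishes outside $B_4$, and let $\epsilon>0$. Then $B_1$ can be covered, with multiplicity at most $C$, by at most $C(1+\mu(B_4)/\epsilon)$ sets of the following two kinds:
\begin{enumerate}
\item[(a)] discs $\{|x-y|\leq r\}$ with $B(y,2r)\subset B_4$ and $\mu(B(y,2r))\leq\epsilon$;
\item[(b)] annuli $\{r_1\leq|x-z|\leq r_2\}$ with $r_1>0$ and $B(z,2r_2)\subset B_4$, such that $\mu(B(x,|x-z|/4))\leq\epsilon$ for every $x$ in the annulus.
\end{enumerate}
\end{proposition}

Together the two propositions give a local form of Theorem \ref{schroedinger}.

\begin{lemma}\label{count}
Let $u$ satisfy \eqref{eq:system} with $\kappa=1$ near $\overline{B_4}$ and let $0<\epsilon\leq10^{-5}$. After imposing at most $C(1+\mu(B_4)/\epsilon)$ conditions on $\phi\in H^1(B_4)$ one has
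$$
\int_{B_1}\phi^2\,d\mu\leq C\epsilon\int_{B_4}|\nabla\phi|^2\,dx \,.
$$
\end{lemma}

\begin{proof}
We apply Proposition \ref{covering} to the restriction of $\mu$ to $B_4$. On a disc of the covering, Proposition \ref{local}(a) gives $|\nabla u|^2\leq16\epsilon r^{-2}$. We require $\phi$ to have mean value zero on this disc. By the Poincar\'e inequality, $\int\phi^2\,d\mu\leq C\epsilon\int|\nabla\phi|^2\,dx$, with both integrals taken over the disc.

On an annulus of the covering, Proposition \ref{local}(a), used at the center of $B(x,|x-z|/4)$, gives $|x-z|^2|\nabla u(x)|^2\leq256\epsilon$. In the coordinates $x=z+e^{t+i\theta}$ the annulus is therefore a cylinder on which $|\nabla u|^2\leq256\epsilon\leq(4\pi)^{-2}$. The map $u$ is smooth on the whole disc $B(z,2r_2)$, so the integrand in \eqref{eq:alpha} is $O(e^{2t})$ as $t\to-\infty$. Hence $\alpha=0$. By Proposition \ref{local}(b), two conditions give the same inequality on the annulus as on a disc.

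We add these inequalities and use the bound on the multiplicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schroedinger}]
Replacing $u$ by $\kappa u$ and $\Lambda$ by $\Lambda/\kappa^2$, we may assume that $\kappa=1$ and $\Lambda\geq1$. We may also assume that $0<E:=E(u)<\infty$. In each of the three cases we shall impose conditions, depending on a parameter $0<\epsilon\leq10^{-5}$, which imply
\begin{equation}
\label{eq:goal}
\int_X\phi^2\,d\mu\leq C_1\epsilon\int_X|d\phi|^2
\end{equation}
with an absolute constant $C_1$. We then take $\epsilon=c/\Lambda$ with $c=\min\{10^{-5},(2C_1)^{-1}\}$. A function which satisfies \eqref{eq:goal} and $\int|d\phi|^2\leq\Lambda\int\phi^2\,d\mu$ is constant. Thus $\cN_u(\Lambda)$ is at most the number of conditions plus one, and the one can be dropped if non-zero constants are excluded.

We use the discs $D_p\subset D_p^*$, $p\in P$, and the mean values $\phi_p$ from Lemma \ref{charts}. Put $\mu_p:=\mu(D_p^*)$, so that $\sum_p\mu_p\leq CE$. If $\mu_p>\epsilon$, then by Lemma \ref{count} at most $C\mu_p/\epsilon$ conditions give
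\begin{equation}
\label{eq:heavy}
\int_{D_p}\phi^2\,d\mu\leq C\epsilon\int_{D_p^*}|d\phi|^2 \,.
\end{equation}
If $\mu_p\leq\epsilon$, then by Proposition \ref{local}(a), in the coordinate of Lemma \ref{charts},
\begin{equation}
\label{eq:light}
|\nabla u|^2\leq C\mu_p\qquad\text{on}\ D_p=B_1 \,.
\end{equation}

\emph{Proof of \eqref{eq:s3}.} We give the disc its hyperbolic metric and impose the conditions for \eqref{eq:heavy} whenever $\mu_p>\epsilon$. There are at most $CE/\epsilon$ of them. On the remaining discs $D_p$ we have $\mu\leq C\epsilon\,dA$ by \eqref{eq:light}. For compactly supported $\phi$ on the hyperbolic plane, $\int\phi^2\,dA\leq4\int|d\phi|^2$, and \eqref{eq:goal} follows. Non-zero constants do not have compact support, so we obtain \eqref{eq:s3}.

\emph{Proof of \eqref{eq:s1}.} We impose the same conditions. If $\mu_p\leq\epsilon$, then \eqref{eq:light} and the Poincar\'e inequality give
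$$
\int_{D_p}\phi^2\,d\mu\leq C\epsilon\int_{D_p}|d\phi|^2+C\mu_p\phi_p^2 \,.
$$
Therefore
$$
\int_\Sigma\phi^2\,d\mu\leq C\epsilon\int_\Sigma|d\phi|^2+C\sum_{p\in P}\mu_p\phi_p^2 \,.
$$
Join $p$ and $q$ by an edge if $D_p$ meets $D_q$. This graph is connected and has at most $Cm(\Sigma)$ vertices. We choose a spanning tree with a root $o$ and write $\hat p$ for the parent of $p$. By Lemma \ref{tree} there is a set $P_0\ni o$ of at most $1+C\sqrt{m(\Sigma)E/\epsilon}$ vertices such that the conditions $\phi_p=0$, $p\in P_0$, imply
$$
\sum_{p\in P}\mu_p\phi_p^2\leq\epsilon\sum_{p\neq o}(\phi_p-\phi_{\hat p})^2\leq C\epsilon\sum_{p\neq o}\int_{D_p^*}|d\phi|^2\leq C\epsilon\int_\Sigma|d\phi|^2 \,.
$$
Here we used parts (i) and (iii) of Lemma \ref{charts}. This proves \eqref{eq:goal}. Since $\phi_o=0$ excludes non-zero constants, we obtain \eqref{eq:s1}.

\emph{Proof of \eqref{eq:s2}.} Let $\Sigma_0$ be the complement in $\Sigma$ of the shortened collars $\{|t|<T_i-2\}$. At most $C(1+g)$ of the discs $D_p$ meet $\Sigma_0$. By Lemma \ref{count}, at most $C(1+g+E/\epsilon)$ conditions give \eqref{eq:heavy} for all of these discs.

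The $i$-th shortened collar is covered by the segments $[j,j+1]\times\Sph^1$ with $j\in\Z$ and $[j-1,j+2]\subset(-T_i,T_i)$. Call such a segment \emph{heavy} if $\mu([j-1,j+2]\times\Sph^1)>\epsilon$, and \emph{light} otherwise. There are at most $3E/\epsilon$ heavy segments in all collars together. We cover each of them by a bounded number of flat discs of radius $1/4$ centered in it. The concentric discs of radius $1$ lie in $[j-1,j+2]\times\Sph^1$, so Lemma \ref{count} applies after rescaling. This costs at most $CE/\epsilon$ conditions.

On a light segment $|\nabla u|^2\leq16\epsilon$, by Proposition \ref{local}(a) on discs of radius $1$. There are at most $3g$ collars, so the maximal runs of consecutive light segments form at most $3g+3E/\epsilon$ cylinders. We apply Proposition \ref{local}(b) with $\delta=16\epsilon$ to each of them. This costs at most
$$
6g+6E/\epsilon+L(u)/\sqrt{16\epsilon}
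$$
conditions.

The sets over which $|d\phi|^2$ is integrated in all these inequalities have bounded multiplicity. Adding the inequalities gives \eqref{eq:goal}, and \eqref{eq:s2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{dirichlet}]
In this proof constants may depend on $N$ and $\beta$. We embed $N$ isometrically in some $\R^K$, with second fundamental form $A$, and put $H:=d\beta$. In a conformal coordinate the normal part of $\Delta u$ is $\sum_jA(\partial_ju,\partial_ju)$. The Euler--Lagrange equation says that $\Delta u\cdot w=H(w,\partial_1u,\partial_2u)$ for all $w$ tangent to $N$ at $u$. Since $H$ is alternating, \eqref{eq:system} holds with some $\kappa=\kappa(N,\beta)$.

Let $w$ be a vector field along $u$ and let $D$ denote the covariant derivative. The second variation $Q(w)$ is the integral of
\begin{align*}
&|Dw|^2-\sum_j\langle R(w,\partial_ju)\partial_ju,w\rangle+(D_wH)(w,\partial_1u,\partial_2u)\\
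&\qquad+H(w,D_1w,\partial_2u)+H(w,\partial_1u,D_2w) \,.
\end{align*}
Regarding $w$ as a map into $\R^K$, we have $|Dw|^2=|\nabla w|^2-\sum_j|A(\partial_ju,w)|^2$. Hence, by the Schwarz inequality, there is a $\Lambda=\Lambda(N,\beta)\geq\kappa^2$ with
$$
2\,Q(w)\geq\int\left(|dw|^2-\Lambda|du|^2|w|^2\right).
$$
The right side is the form of the direct sum of $K$ copies of $-\Delta-\Lambda|du|^2$. By the variational principle,
$$
\ind(u)+\nul(u)\leq K\cN_u(\Lambda) \,,
$$
and Theorem \ref{main} follows from \eqref{eq:s1} and \eqref{eq:s2}.

For the corollary, the Riemann mapping theorem allows us to assume that $\Omega$ is the unit disc. A finite-dimensional space of variations is supported in a smaller disc. The same argument, with Dirichlet boundary conditions on that disc, bounds its dimension by $K\cN_u(\Lambda)$, and we apply \eqref{eq:s3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
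The upper bound is \eqref{eq:main2}. For the lower bound we may assume that $E:=E(u)>0$. We first estimate $\cN_u(1/6)$ from below in two ways.

On the $i$-th collar, $\int_{\Sph^1}|\nabla u|^2\,d\theta\geq2\pi\alpha_i$. We test with the functions $\sin(j\pi(t+T_i)/(2T_i))$, extended by zero, for the integers $1\leq j\leq2T_i\pi^{-1}\sqrt{(\alpha_i)_+/6}$. Since the collars are disjoint,
\begin{equation}
\label{eq:lower1}
\cN_u(1/6)\geq\frac{L(u)}{\pi\sqrt6}-3g \,.
\end{equation}

Next, Hassannezhad \cite{Ha} proved that there is an absolute constant $C_0$ such that $\lambda_k(h)\Area(h)\leq C_0(g+k)$ for all $k\geq0$ and all metrics $h$ on a closed orientable surface of genus $g$. We apply this to $h=(|du|^2+\delta)h_0$, where $h_0$ is the metric of constant curvature and $\delta>0$. If $0\leq k\leq E/(6C_0)-g$, then $\lambda_k(h)\leq1/6$. Thus $-\Delta-|du|^2/6$ has at least $k+1$ eigenvalues not exceeding $\delta/6$. Letting $\delta\to0$ we find
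\begin{equation}
\label{eq:lower2}
\cN_u(1/6)\geq\frac{E}{6C_0}-g \,.
\end{equation}

We pass to the index by averaging over conformal vector fields, as in \cite{Le}. For the target $\Sph^n\subset\R^{n+1}$ one has $Q(w)=\int(|dw|^2-|du|^2|w|^2)$. Let $e_1,\ldots,e_{n+1}$ be the standard basis and $X_a:=e_a-(e_a\cdot u)u$. Then $\sum_a|X_a|^2=n$ and $\sum_a|dX_a|^2=2|du|^2$, so
\begin{equation}
\label{eq:trace}
\sum_aQ(\phi X_a)=n\int_\Sigma|d\phi|^2-(n-2)\int_\Sigma\phi^2\,d\mu \,.
\end{equation}
Let $W$ be a space of dimension $\cN_u(1/6)$ on which $\int|d\phi|^2\leq\frac16\int\phi^2\,d\mu$. If $\phi\in W$ and $\int\phi^2\,d\mu=0$, then $\phi$ is constant and hence zero. Since $n/6<n-2$, the sum \eqref{eq:trace} is negative for all $\phi\in W\setminus\{0\}$. On the other hand, $(n+1)\ind(u)$ conditions on $\phi$ make every $\phi X_a$ orthogonal to the negative eigenspaces of $Q$, and then the sum is non-negative. Therefore $\cN_u(1/6)\leq(n+1)\ind(u)$. Averaging \eqref{eq:lower1} and \eqref{eq:lower2} completes the proof.
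\end{proof}

\begin{proof}[Proof of Corollary \ref{extremal}]
The eigenfunctions are the components of a map $u$ with $|u|=1$ and $-\Delta_hu=\lambda_ku$. From $\Delta_h|u|^2=0$ we get $|du|_h^2=\lambda_k$. Hence \eqref{eq:system} holds with $\kappa=1$, and $E(u)=\lambda_k\Area(h)$. For $j\geq k$ and $\Lambda=\lambda_j/\lambda_k\geq1$ we have $\cN_u(\Lambda)\geq j+1$ and $\Lambda E(u)=\lambda_j\Area(h)$. The claim now follows from \eqref{eq:s1}.
\end{proof}

\begin{example}\label{example}
Take a hyperbolic surface of genus two without collars, for instance the Bolza surface, and on it a harmonic one-form whose group of periods is $\Z$. On the associated cyclic cover $\Sigma_l$ of degree $l$ the form has a primitive $f:\Sigma_l\to\R/l\Z$, which is harmonic and surjective. The surface $\Sigma_l$ has genus $l+1$ and no collars, and $m(\Sigma_l)$ is comparable to $l$. For $k\geq1$ and $n\geq2$ the map
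$$
u:=\left(\cos(2\pi kf/l),\ \sin(2\pi kf/l),\ 0,\ldots,0\right):\Sigma_l\to\Sph^n
$$
is harmonic, with $L(u)=0$ and $E(u)=c_0k^2/l$ for a fixed $c_0>0$. The functions $\cos(2\pi jf/l)$ and $\sin(2\pi jf/l)$ solve $-\Delta\phi=(j/k)^2|du|^2\phi$. Using the variations $\phi\,e_{n+1}$ with $0\leq j<k$ we obtain
$$
\ind(u)\geq2k-1\geq c\sqrt{m(\Sigma_l)E(u)} \,.
$$
For $1\ll k\ll l$ this is much larger than $1+E(u)+L(u)$. For $l=k^2$ the energy is constant while the index is unbounded.
\end{example}


\section{Discs and cylinders of small energy}\label{sec:local}

In this section we prove Proposition \ref{local}. Part (a) is the small energy estimate of Sacks and Uhlenbeck \cite{SaUh}. We recall the proof by point selection, as in \cite{Sc}, to show that it uses only the first condition in \eqref{eq:system} and that the constant is independent of $K$. Part (b) is a weighted version of the argument by which singularities are removed in \cite{SaUh}.

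\begin{proof}[Proof of Proposition \ref{local}(a)]
If $u$ is smooth on the closure of $B(x,s)$, then
\begin{equation}
\label{eq:gradient}
|\nabla u(x)|\leq s^{-1}\mu(B(x,s))^{1/2}+s\sup_{B(x,s)}|\Delta u| \,.
\end{equation}
Indeed, let $v$ be the harmonic function with the same boundary values as $u$. The mean value property and the Dirichlet principle give $|\nabla v(x)|^2\leq(\pi s^2)^{-1}\mu(B(x,s))$. The gradient in $x$ of the Green function of the disc is, at the center, bounded by $(2\pi|x-x'|)^{-1}$. This gives $|\nabla(u-v)(x)|\leq s\sup|\Delta u|$.

Now put $E_0:=\mu(B(y,r))$ and fix $r'<r$. Let $x_0$ maximize $(r'-|x-y|)|\nabla u(x)|$ over $|x-y|\leq r'$. We may assume that the maximum is positive. Set
$$
G:=|\nabla u(x_0)| \,,\qquad\sigma:=\tfrac12(r'-|x_0-y|) \,.
$$
On $B(x_0,\sigma)$ we have $|\nabla u|\leq2G$ and therefore $|\Delta u|\leq4G^2$. With $s:=\min\{\sigma,(8G)^{-1}\}$, inequality \eqref{eq:gradient} gives $G\leq s^{-1}\sqrt{E_0}+G/2$. Thus $sG\leq2\sqrt{E_0}<1/8$, which forces $s=\sigma$. Hence the maximum, which equals $2\sigma G$, is at most $4\sqrt{E_0}$. We let $r'\to r$.
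\end{proof}

\begin{proof}[Proof of Proposition \ref{local}(b)]
Integrating by parts in $\theta$ and using the second condition in \eqref{eq:system}, we find
$$
\frac d{dt}\int_{\Sph^1}\left(|\partial_tu|^2-|\partial_\theta u|^2\right)d\theta=2\int_{\Sph^1}\partial_tu\cdot\Delta u\,d\theta=0 \,.
$$
So $\alpha$ is constant.

Now assume that $|\nabla u|^2\leq\delta$, and first suppose that $\alpha_+(b-a)^2\leq\delta$. Let $v$ be $u$ minus its mean value over the circle $\{t\}\times\Sph^1$. Then $|v|\leq\pi\sqrt\delta\leq1/4$. For $\eta\in H^1_0(a,b)$, regarded as a function on $\Gamma$, we put
$$
I:=\int_\Gamma|\nabla u|^2\eta^2 \,.
$$
We multiply $\Delta u$ by $v\eta^2$ and integrate by parts. Since $v$ and $\partial_tv$ have mean value zero on every circle, this gives
$$
\int_\Gamma\left(\left(|\partial_tv|^2+|\partial_\theta u|^2\right)\eta^2+2\,v\cdot\partial_tv\,\eta\eta'\right)=-\int_\Gamma v\cdot\Delta u\,\eta^2\leq\frac I4 \,.
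$$
Completing the square in $\eta\,\partial_tv$ we obtain
$$
\int_\Gamma|\partial_\theta u|^2\eta^2\leq\pi^2\delta\int_\Gamma(\eta')^2+\frac I4 \,.
$$
On the other hand, by the definition of $\alpha$,
$$
I=\alpha\int_\Gamma\eta^2+2\int_\Gamma|\partial_\theta u|^2\eta^2 \,.
$$
Combining the last two relations and using $\int\eta^2\leq\pi^{-2}(b-a)^2\int(\eta')^2$, we arrive at
\begin{equation}
\label{eq:neck}
I\leq2\alpha_+\int_\Gamma\eta^2+4\pi^2\delta\int_\Gamma(\eta')^2\leq40\,\delta\int_\Gamma(\eta')^2 \,.
\end{equation}

Given $\phi\in H^1(\Gamma)$, let $\eta(t)$ be its mean value over $\{t\}\times\Sph^1$, and impose the two conditions $\eta(a)=\eta(b)=0$. By \eqref{eq:neck} and Wirtinger's inequality,
$$
\int_\Gamma\phi^2\,d\mu\leq2I+2\delta\int_\Gamma(\phi-\eta)^2\leq80\,\delta\int_\Gamma(\partial_t\phi)^2+2\delta\int_\Gamma(\partial_\theta\phi)^2 \,.
$$

In general, we divide $[a,b]$ into $k\leq1+(b-a)\sqrt{\alpha_+/\delta}$ equal intervals, each of which satisfies the assumption made above. We require $\eta$ to vanish at the $k+1$ endpoints and add the resulting inequalities.
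\end{proof}


\section{The covering lemma}\label{sec:covering}

We prove Proposition \ref{covering} in two steps. Discs of measure exactly $\epsilon$ first reduce the measure to a finite set of points. The plane is then decomposed according to the way in which these points cluster. Annuli play a similar role in \cite{Ko}, in the adaptive partitions of \cite{CDPX} and in bubble trees \cite{Pa}. Here we also need to control the measure in a neighborhood of each piece.

For a finite set $Z\subset\R^2$ with at least two points, let $s(x)>0$ be the smallest radius of a closed disc centered at $x$ that contains two points of $Z$.

\begin{lemma}\label{points}
Let $\mu$ and $\epsilon$ be as in Proposition \ref{covering}. There is a set $Z$ of at most $2+2\mu(B_4)/\epsilon$ points, containing $0$ and $e:=(1,0)$, such that for all $x\in\R^2$,
\begin{equation}
\label{eq:small}
\mu(B(x,r))\leq\epsilon\qquad\text{if}\ r\leq\min\{1,s(x)/3\} \,.
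\end{equation}
\end{lemma}

\begin{proof}
Call an open disc \emph{admissible} if its radius is at most $1$ and its measure equals $\epsilon$. We choose discs $U_1,U_2,\ldots$ successively. At each step we take, among the admissible discs disjoint from those already chosen, one of smallest radius. The minimum is attained because, by absolute continuity, the centers and radii of the candidates form a compact set. The chosen discs are disjoint, so we run out of candidates after at most $\mu(B_4)/\epsilon$ steps. Let $Z$ consist of $0$, $e$ and two points from each $U_j$.

Suppose that $r\leq1$ and $\mu(B(x,r))>\epsilon$. Then $B(x,r')$ is admissible for some $r'<r$, and it must meet one of the chosen discs. Let $U_j$ be the first such disc. At step $j$ the disc $B(x,r')$ was a candidate, so the radius of $U_j$ is at most $r'$. Hence $U_j\subset B(x,3r)$, and $s(x)<3r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{covering}]
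Let $Z$ be as in Lemma \ref{points}. For $x\in B_1$ we have $s(x)\leq2$, since $0,e\in Z$. We put
$$
Y_x:=Z\cap B(x,100\,s(x))
$$
and divide $B_1$ into two parts,
$$
S:=\{x\in B_1:\ \diam Y_x>s(x)/100\}
\qquad\text{and}\qquad
B_1\setminus S \,.
$$

\emph{Discs.} By the Besicovitch covering theorem \cite[Theorem 2.7]{Ma}, countably many of the closed discs with center $x\in S$ and radius $s(x)/10$ cover $S$ with multiplicity at most $C$. By \eqref{eq:small} they are of kind (a). We claim that there are at most $C\,\#Z$ of them.

We order the points of $Z$ by the farthest point rule \cite{Go}. That is, $z_1$ is arbitrary, and $z_k$ is a point of $Z$ at maximal distance $\sigma_k$ from $\{z_1,\ldots,z_{k-1}\}$. With $\sigma_1:=\infty$, the sequence $(\sigma_k)$ is non-increasing.

Let $x\in S$ and choose $p,q\in Y_x$ such that $\tau:=|p-q|$ satisfies
$$
s(x)/100<\tau<200\,s(x) \,.
$$
Every point of $Z$ is at distance less than $\tau/3$ from the set $\{z_k:\ \sigma_k\geq\tau/3\}$. So this set contains points $p'$ and $q'$ with $|p-p'|<\tau/3$ and $|q-q'|<\tau/3$. They are distinct and $|p'-q'|<5\tau/3$. If $z_k$ is the one with the larger index, then $\tau/3\leq\sigma_k<5\tau/3$. Consequently,
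$$
s(x)/300\leq\sigma_k\leq400\,s(x)
\qquad\text{and}\qquad
|x-z_k|\leq200\,s(x) \,.
$$
We assign the disc centered at $x$ to this index $k$. All discs assigned to $k$ have radius at least $c\sigma_k$ and lie in $B(z_k,C\sigma_k)$. Comparing areas and using the bound on the multiplicity, we see that there are at most $C$ of them. This proves the claim.

\emph{Annuli.} Let $x\in B_1\setminus S$, and write $Y=Y_x$ and $s=s(x)$. The set $Y$ has at least two points, one of them at distance exactly $s$ from $x$, and
$$
0<a(Y):=\diam Y\leq s/100\leq1/50 \,.
$$
Hence all points of $Y$ are at a distance between $0.99\,s$ and $1.01\,s$ from $x$, and at least one of $0$ and $e$ does not belong to $Y$. It follows that
$$
98\,s\leq b(Y):=\dist(Y,Z\setminus Y)\leq4.02 \,.
$$
In particular, $b(Y)\geq100\,a(Y)$. For each set $Y$ that arises in this way we fix one point $z_Y\in Y$ and define
$$
A_Y:=\left\{y:\ 10\,a(Y)\leq|y-z_Y|\leq b(Y)/10\right\}.
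$$
The bounds above show that $x\in A_{Y_x}$, so these annuli cover $B_1\setminus S$.

They are of kind (b). Indeed, $|z_Y|\leq3.02$ and $b(Y)/5<0.81$, so $B(z_Y,b(Y)/5)\subset B_4$. For $y\in A_Y$ we have
$$
s(y)\geq\dist(y,Z)\geq\min\{|y-z_Y|-a(Y),\ b(Y)-|y-z_Y|\}\geq0.9\,|y-z_Y| \,,
$$
so \eqref{eq:small} applies to the disc $B(y,|y-z_Y|/4)$.

It remains to count the annuli and to bound their multiplicity. Any two of our sets $Y$ and $Y'$ are nested or disjoint. Otherwise $b(Y)\leq a(Y')$ and $b(Y')\leq a(Y)$, which contradicts $b\geq100\,a>0$. A family of pairwise nested or disjoint subsets of $Z$, each with at least two elements, has fewer than $\#Z$ members. So there are fewer than $\#Z$ annuli.

Finally, the annuli are pairwise disjoint. If $Y\cap Y'=\emptyset$, this follows from $|z_Y-z_{Y'}|\geq\max\{b(Y),b(Y')\}$. If $Y\subsetneq Y'$, then $b(Y)\leq a(Y')$, and every $y\in A_Y$ satisfies
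$$
|y-z_{Y'}|\leq b(Y)/10+a(Y')<10\,a(Y') \,.
$$
Since $\#Z\leq2+2\mu(B_4)/\epsilon$, the proposition is proved.
\end{proof}


\appendix

\section{Collars and conformal charts}\label{sec:charts}

We recall the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Bu}. A closed hyperbolic surface of genus $g$ has at most $3g-3$ simple closed geodesics of length $\ell\leq2\arsinh1$. They have pairwise disjoint neighborhoods, the collars, which are isometric to $(-T,T)\times\Sph^1$ with the metric
$$
\left(\frac{\ell}{2\pi\cos(\ell t/2\pi)}\right)^2(dt^2+d\theta^2) \,,
\qquad
T=\frac{2\pi}\ell\left(\frac\pi2-\arctan\sinh\frac\ell2\right).
$$
Outside the collars, $\inj\geq\arsinh1$. At a point of a collar at distance $\delta$ from its boundary,
$$
\sinh\inj=\cosh(\ell/2)\cosh\delta-\sinh\delta\geq e^{-\delta} \,.
$$
The conformal factor above is at most $\ell/(2\pi\tanh(\ell/2))<1$, so $\delta\leq2$ where $|t|\geq T-2$. Thus $\rho\geq c$ on the set
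$$
\Sigma_0=\Sigma\setminus\bigcup_i\{|t|<T_i-2\} \,.
$$
For $g\leq1$ we have $\rho=1$, and $\Sigma_0$ has diameter at most $C$.

In the following lemma $X$ is either $\Sigma$ with its metric of constant curvature, or the hyperbolic plane with $\rho:=1$. Geodesic discs are denoted by $D(p,r)$.

\begin{lemma}\label{charts}
There is a set $P\subset X$ such that the discs $D_p:=D(p,\rho(p)/100)$ and $D_p^*:=D(p,\rho(p)/10)$, $p\in P$, have the following properties.
\begin{enumerate}
\item[(i)] The $D_p$ cover $X$, and the $D_p^*$ have multiplicity at most $C$.
\item[(ii)] On $D_p^*$ there is a conformal coordinate $x$ in which $D_p=B_1$, $D_p^*=B_R$ with $5\leq R\leq11$, and the metric lies between $c\rho(p)^2|dx|^2$ and $C\rho(p)^2|dx|^2$.
\item[(iii)] Let $\phi_p$ be the mean value of $\phi$ over $D_p$ in this coordinate. If $D_p$ meets $D_q$, then $(\phi_p-\phi_q)^2\leq C\int_{D_p^*}|d\phi|^2$.
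\item[(iv)] If $X=\Sigma$, then $\#P\leq Cm(\Sigma)$, and at most $C(1+g)$ of the $D_p$ meet $\Sigma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\rho$ is $1$-Lipschitz. Let $P$ be a maximal set for which the discs $D_p':=D(p,\rho(p)/1000)$ are disjoint. By maximality, every point $y$ satisfies $\dist(y,p)<(\rho(y)+\rho(p))/1000$ for some $p\in P$, and then $y\in D_p$. If $y\in D_p^*$, then $\rho(p)$ is comparable to $\rho(y)$ and $D_p'\subset D(y,\rho(y)/2)$. Comparing areas gives (i).

The disc $D_p^*$ is isometric to a disc of radius at most $1/10$ in the sphere, the plane or the hyperbolic plane. A multiple of the standard conformal coordinate centered at $p$ gives (ii).

If $D_p$ meets $D_q$, then $\rho(q)\leq1.03\,\rho(p)$ and vice versa, so $D_q\subset D_p^*$. Both $\phi_p$ and $\phi_q$ are therefore averages of $\phi$ against probability densities on $B_R$ that are bounded by $C$. The Poincar\'e inequality on $B_R$ gives (iii).

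The first bound in (iv) holds because $\int_{D_p'}\rho^{-2}\,dA\geq c$. If $D_p$ meets $\Sigma_0$, then $D_p'$ has area at least $c$. For $g\geq2$ the second bound follows from $\Area(\Sigma)=4\pi(g-1)$, and for $g\leq1$ from the bound on the diameter of $\Sigma_0$.
\end{proof}


\section{A partition lemma for trees}\label{sec:trees}

The following is a discrete form of an estimate of Solomyak for metric graphs \cite{So2}. We include its short proof.

\begin{lemma}\label{tree}
Consider a tree with a set $P$ of $M$ vertices and a root $o$, and let $\hat p$ denote the parent of $p\neq o$. Let $\mu_p\geq0$ with $\mu_*:=\sum_p\mu_p>0$, and let $\epsilon>0$. Then there is a set $P_0\ni o$ of at most $1+2\sqrt{M\mu_*/\epsilon}$ vertices such that every function $p\mapsto\phi_p$ that vanishes on $P_0$ satisfies
$$
\sum_p\mu_p\phi_p^2\leq\epsilon\sum_{p\neq o}(\phi_p-\phi_{\hat p})^2 \,.
$$
\end{lemma}

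\begin{proof}
Put $\gamma:=\sqrt{M\epsilon/\mu_*}$ and give the vertex $p$ the weight $\gamma^{-1}+\gamma\mu_p/\epsilon$. The total weight is $2\sqrt{M\mu_*/\epsilon}$. The \emph{branch} of a vertex consists of the vertex and its descendants. As long as the remaining tree has weight greater than $1$, we choose a vertex as far from the root as possible whose branch has weight greater than $1$. We put this vertex into $P_0$ and delete its branch. This happens at most $2\sqrt{M\mu_*/\epsilon}$ times. At the end we add $o$ to $P_0$.

By construction, every component $S$ of $P\setminus P_0$ has weight at most $1$. Hence $\#S\leq\gamma$ and $\sum_{p\in S}\mu_p\leq\epsilon/\gamma$. The parent of the vertex of $S$ nearest to the root lies in $P_0$. So, by the Schwarz inequality,
$$
\phi_p^2\leq\gamma\sum_{q\in S}(\phi_q-\phi_{\hat q})^2
\qquad\text{for all}\ p\in S \,.
$$
We multiply by $\mu_p$ and sum over $p\in S$ and over the components.
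\end{proof}


\end{document}
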